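\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Scattering for the mass-critical Beam equation]
{Scattering for the Beam equation at the mass-critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all finite energy solutions of the defocusing Beam equation $u_{tt}+\Delta^2u+mu+\lambda|u|^{p-1}u=0$ scatter at the endpoint $p=1+8/n$, in every dimension $n\ge2$. For this power, solutions that spread to large scales follow the mass-critical fourth-order Schr\"odinger equation, for which large data scattering was known only when $n\ge5$. We prove that this equation is globally well-posed and scatters in $L^2$ in the remaining dimensions $1\le n\le4$. The main step uses a long-time Strichartz estimate and a Morawetz inequality to turn a minimal counterexample into one of finite energy.
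\end{abstract}

\maketitle

This paper concerns the long time behavior of real solutions of the Beam equation
\begin{equation}\label{Beam}
\partial_t^2u+\Delta^2u+mu+\lambda|u|^{p-1}u=0
\end{equation}
on $\R\times\R^n$, with $m,\lambda>0$. Levandosky \cite{Lev1,Lev2} developed the Cauchy theory and the small data scattering theory, and Levandosky and Strauss \cite{LevStr} conjectured that large solutions scatter too. Pausader proved this for $n\ge5$ and $1+8/n<p<1+8/(n-4)$ in \cite{Pau1}, and for $2\le n\le4$ and $p>1+8/n$ in \cite{Pau2}. The case $n=1$, $p>9$ is the subject of a preprint of Miao and Wu \cite{MiaWu}, which we do not use.

All these large data results exclude the mass-critical power $p=1+8/n$. Since $\sqrt{1+|\xi|^4}=1+|\xi|^4/2+O(|\xi|^8)$, low frequency waves behave like solutions of a fourth-order Schr\"odinger equation. For $p>1+8/n$ such waves are almost linear, and they are discarded at the start of \cite{Pau2}. For $p=1+8/n$ they are not, and they are described, up to constants, by
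\begin{equation}\label{NLS}
i\partial_tv=\Delta^2v+|v|^{8/n}v
\end{equation}
with arbitrary data in $L^2$. Pausader and Shao \cite{PauSha} proved scattering for \eqref{NLS} when $n\ge5$, by a double Duhamel argument which needs this restriction. For $n\le4$, Pausader and Xia \cite{PauXia} treated larger powers and $H^2$ data, and Dinh \cite{Din} obtained global existence for \eqref{NLS} in some spaces $H^s$ with $0<s<2$. See Inui, Komada and Nishimura \cite{InuKomNis} for a recent account and for the focusing problem. To our knowledge, even global existence for \eqref{NLS} with large $L^2$ data was open for $n\le4$.

\medskip

We settle the endpoint for the Beam equation in dimensions $n\ge2$. Strong solutions and the energy $E$ are defined in Section \ref{Not}.

\begin{theorem}\label{MainThm}
Let $n\ge2$, $m,\lambda>0$ and $p=1+8/n$. For every strong solution $u$ of \eqref{Beam} there are solutions $u^\pm$ of the linear equation $\partial_t^2u^\pm+\Delta^2u^\pm+mu^\pm=0$ such that
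$$\|u(t)-u^\pm(t)\|_{H^2}+\|u_t(t)-u_t^\pm(t)\|_{L^2}\to0\quad\text{as }t\to\pm\infty.$$
Moreover, for some nondecreasing function $C$ independent of $u$,
\begin{equation}\label{Bound}
\|u\|_{L^{p+1}(\R\times\R^n)}\le C(E(u))\sqrt{E(u)}.
\end{equation}
\end{theorem}

Thus the theorems of \cite{Pau1,Pau2} hold with $p\ge1+8/n$ in place of $p>1+8/n$. The bound \eqref{Bound} is false for $1<p<1+8/n$. The main ingredient in low dimensions is the following result, which completes the theorem of Pausader and Shao.

\begin{theorem}\label{NLSThm}
Let $1\le n\le4$. For every $v_0\in L^2(\R^n)$, equation \eqref{NLS} has a unique global solution $v\in C(\R,L^2)\cap L^{2(n+4)/n}(\R\times\R^n)$ with $v(0)=v_0$. Its space-time norm is bounded in terms of $\|v_0\|_{L^2}$, and $e^{it\Delta^2}v(t)$ converges in $L^2$ as $t\to\pm\infty$.
\end{theorem}

Both proofs follow the concentration-compactness scheme of Kenig and Merle \cite{KenMer}. For Theorem \ref{NLSThm} we start from the minimal counterexample of \cite{PauSha}. We do not try to show that it is regular. Instead, we show that its second derivatives are locally square integrable \emph{on average in time}. A suitable limit of its rescalings then has finite energy and stays at unit scale for a positive fraction of the time, and a Virial identity rules this out. The argument adapts two ideas that Dodson introduced for the second-order equation: long-time Strichartz estimates, which allow a frequency truncation in the Morawetz inequality \cite{Dod1}, and the replacement of the frequency scale by a slowly varying one \cite{Dod2}. The Virial identity in a direction orthogonal to the momentum is due to Pausader \cite{Pau2}. When $n=1$ we correct it by a multiple of the mass, in the spirit of \cite{PauSha,PauXia}.

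To deduce Theorem \ref{MainThm}, we approximate large scale solutions of \eqref{Beam} by solutions of \eqref{NLS}, as Killip, Stovall and Visan \cite{KilStoVis} and Cheng, Guo and Masaki \cite{CheGuoMas} did for the Klein-Gordon equation. This leaves a solution that is compact up to translations, to which the Virial argument of \cite{Pau2} applies. Only this last step requires $n\ge2$. We do not obtain scattering for \eqref{Beam} when $n=1$.

Section \ref{Not} contains notations and the perturbative theory. Theorem \ref{NLSThm} is proved in Section \ref{SecNLS}. In Section \ref{SecComp} we treat the large scale profiles and construct a critical solution of \eqref{Beam}, which is excluded in Section \ref{SecProof}. The appendix shows that the exponent is sharp for \eqref{Bound}.

\section{Notations and known results}\label{Not}

By scaling we take $m=\lambda=1$. Except in the appendix, $p=1+8/n$. We set
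$$F(z)=|z|^{p-1}z,\qquad S(I)=L^{p+1}(I\times\R^n),\qquad S'(I)=L^{\frac{p+1}p}(I\times\R^n),$$
and omit $I$ when it is $\R$ or clear from the context. We write $\|\cdot\|_r$ for the norm of $L^r(\R^n)$, $\langle z\rangle=(1+|z|^2)^{1/2}$, and
$$g_{N,y}\phi(x)=N^{n/2}\phi(N(x-y)).$$
Fix a real radial $\varphi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. For $K>0$, let $P_{\le K}$ be the multiplier with symbol $\varphi(\xi/K)$, and let $P_{>K}=1-P_{\le K}$ and $P_K=P_{\le K}-P_{\le K/2}$. Sums and suprema over frequencies run over $2^{\mathbb Z}$. A pair $(q,r)$ is admissible if $2<q\le\infty$, $2\le r\le\infty$ and $2/q+n/r=n/2$.

Let $\omega(\xi)=\sqrt{1+|\xi|^4}$ and $\omega_h(\xi)=h^4(\omega(\xi/h)-1)$. We use the same letters for the associated multipliers. As $h\to\infty$, $\omega_h\to|\xi|^4/2$ in $C^\infty_{loc}$. On compact subsets of $\R^n\setminus\{0\}$, the phases $\omega_h(\xi)$, $h\ge1$, and $K^{-2}\omega(K\xi)$, $K\ge1$, are bounded in $C^\infty$ and have uniformly nondegenerate Hessians. Stationary phase gives the usual estimates (see \cite{Pau1,PauSha})
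\begin{equation}\label{Disp}
\begin{split}
\|e^{-it\Delta^2}P_K\|_{L^1\to L^\infty}&\lesssim K^{-n}|t|^{-n/2},\\
\|e^{-it\omega}P_K\|_{L^1\to L^\infty}&\lesssim\min(1,K)^{-n}|t|^{-n/2},
\end{split}
\end{equation}
and the corresponding Strichartz estimates follow from \cite{KeeTao}. In particular, for admissible $(q,r)$,
\begin{equation}\label{StrK}
\|e^{-it\omega}P_K\phi\|_{L^qL^r}\lesssim\min(1,K)^{-2/q}\|P_K\phi\|_2.
\end{equation}

\medskip

A strong solution of \eqref{Beam} is a solution in $C(\R,H^2)\cap C^1(\R,L^2)$. We associate to it the functions
$$\psi=\omega u+iu_t\in C(\R,L^2),\qquad U=\omega^{-1}\psi,$$
so that $u=\re U$ and $i\psi_t=\omega\psi+F(u)$. Since $p$ is energy-subcritical, each $\psi(0)\in L^2$ gives a unique strong solution, the flow is continuous in $L^2$ on compact time intervals, and the energy and the momentum
$$E(u)=E(\psi)=\frac12\|\psi\|_2^2+\frac1{p+1}\|u\|_{p+1}^{p+1},\qquad\int_{\R^n}u_t\nabla u\,dx$$
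are conserved \cite{Lev1,Lev2,Pau1}. By Sobolev's inequality, $U\in S(I)$ for bounded $I$. For $T\in[-\infty,\infty]$ we set
$$\LL\phi(t)=\omega^{-1}e^{-it\omega}\phi,\qquad\DD_Tf(t)=-i\int_T^te^{-i(t-s)\omega}\omega^{-1}f(s)\,ds.$$
Then $U=\LL\psi(0)+\DD_0F(\re U)$.

By \eqref{StrK} with $q=p+1$ and Bernstein's inequality, $\|e^{-it\omega}P_K\phi\|_S\lesssim\langle K\rangle^{2/(p+1)}\|P_K\phi\|_2$. The Littlewood-Paley inequality then gives $\|e^{-it\omega}\omega^{-1/2}\phi\|_S\lesssim\|\phi\|_2$. By duality and the Christ-Kiselev lemma \cite{ChrKis},
\begin{equation}\label{StrB}
\begin{gathered}
\|\LL\phi\|_S+\|\nabla\LL\phi\|_S\lesssim\|\phi\|_2,\qquad\|\DD_Tf\|_S\lesssim\|f\|_{S'},\\
\Big\|\int_Ie^{is\omega}f(s)\,ds\Big\|_2\lesssim\|f\|_{S'(I)}+\|\nabla f\|_{S'(I)}.
\end{gathered}
\end{equation}

\begin{lemma}\label{Pert}
Let $n\ge1$, let $u$ be a strong solution, and let $I\ni0$ be an interval.
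\begin{enumerate}
\item[(i)] If $\|W\|_{S(I)}\le A$ and $\|W-\LL\psi(0)-\DD_0F(\re W)\|_{S(I)}\le\epsilon\le\epsilon_0(A)$, then $\|U-W\|_{S(I)}\lesssim_A\epsilon$. In particular, $\|U\|_{S(I)}\lesssim\|\LL\psi(0)\|_{S(I)}$ whenever the right side is small.
\item[(ii)] If $U\in S(I)$, then $\nabla U\in S(I)$. If $U\in S(\R)$, then $u$ scatters.
\item[(iii)] For $\phi\in L^2$ and $T=\pm\infty$, there is a strong solution of energy $\frac12\|\phi\|_2^2$, with finite $S$-norm near $T$, such that $U=\LL\phi+\DD_TF(\re U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to treat positive times. Split them into $O_{A,\eta}(1)$ intervals $[T_j,T_{j+1})$ on which $\|W\|_S\le\eta$. On such an interval, the continuous function $d(t)=\|U-W\|_{S([0,t])}$ satisfies
$$d(t)\le\epsilon+C(A+d(T_j))^{p-1}d(T_j)+C(\eta+d(t))^{p-1}d(t).$$
For small $\eta$, the claim follows by continuity and induction on $j$.

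(ii) On a subinterval where $\|U\|_S$ is small, \eqref{StrB} shows that each spatial difference quotient $\delta U$ satisfies $\|\delta U\|_S\le C\sqrt{E(u)}+\frac12\|\delta U\|_S$. Hence $\nabla U\in S(I)$. If $I=\R$, then $F(u),\nabla F(u)\in S'$. By \eqref{StrB}, $e^{it\omega}\psi(t)$ converges in $L^2$ as $t\to\pm\infty$, which is scattering.

(iii) On a half-line close to $T$, the equation is solved by contraction in the set $\{\|U\|_S+\|\nabla U\|_S\le\eta\}$ with the distance of $S$. By \eqref{StrB}, $e^{it\omega}\psi(t)$ is continuous in $L^2$ and tends to $\phi$ as $t\to T$. The solution extends to $\R$. Its energy is as stated because $\|\LL\phi(t)\|_{p+1}\to0$ as $|t|\to\infty$, by \eqref{Disp} and density.
\end{proof}

We take the following facts about \eqref{NLS} from Pausader and Shao \cite[Theorem 1.1, Proposition 2.1, Theorem 3.1 and Lemma 3.3]{PauSha}, who write the equation for $\bar v$. Their local theory and their construction of the minimal solution are carried out for all $n\ge1$.

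\begin{proposition}\label{PS}
\begin{enumerate}
\item[(i)] Equation \eqref{NLS} is locally well-posed in $L^2$, with solutions in $C(I,L^2)\cap S(I)$ that depend continuously on the data and conserve the $L^2$-norm. Small data give global solutions with $\|v\|_S\lesssim\|v(0)\|_2$, and solutions in $S(\R)$ scatter. Data in $H^2$ give solutions in $C(\R,H^2)$, which conserve $\mathcal H(v)=\frac12\|\Delta v\|_2^2+\frac1{p+1}\|v\|_{p+1}^{p+1}$ and the momentum $\im\int\bar v\nabla v\,dx$.
\item[(ii)] If $n\ge5$, every solution is global and belongs to $S(\R)$.
\item[(iii)] Suppose that the $S$-norm of solutions is not bounded in terms of their mass. Then there are a solution $v$ on $[0,\infty)$, a compact set $\KK\subset L^2\setminus\{0\}$, and functions $0<N(t)\le1$ and $y(t)$, such that $v(t)\in g_{N(t),y(t)}\KK$ for all $t\ge0$.
\end{enumerate}
\end{proposition}

Statement (iii) holds, after a time translation, in each of the three scenarios of \cite[Theorem 3.1]{PauSha}. Note also that $\mathcal H(v)\simeq\|\Delta v\|_2^2$ for bounded mass, by the Gagliardo-Nirenberg inequality.

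\medskip

Finally we record the computation behind all our Virial and Morawetz identities. Let $\Psi$ be real, with $\nabla\Psi$ and all its derivatives bounded. The operator $\Gamma_\Psi=2\nabla\Psi\cdot\nabla+\Delta\Psi$ is skew-symmetric, and $[\Delta,\Gamma_\Psi]=4\partial_j\Psi_{jl}\partial_l+\Delta^2\Psi$. Here indices denote derivatives and are summed. Integration by parts gives, for $w\in H^\infty$,
\begin{equation}\label{Comm}
\re\int\Gamma_\Psi w\,\overline{(\Delta^2w+F(w))}\,dx=Q_\Psi(w),
\end{equation}
where
\begin{equation*}
\begin{split}
Q_\Psi(w)={}&\int\Big(4\Psi_{jl}\nabla w_j\cdot\nabla\bar w_l+\frac{p-1}{p+1}\Delta\Psi|w|^{p+1}\Big)dx\\
&-\int\Big(2\Delta\Psi_{jl}w_j\bar w_l+\Delta^2\Psi|\nabla w|^2-\frac12\Delta^3\Psi|w|^2\Big)dx.
\end{split}
\end{equation*}
Hence, if $iw_t=\Delta^2w+F(w)+e$ and $\Psi$ also depends on time,
\begin{equation}\label{Mor}
\begin{split}
\frac d{dt}\int\nabla\Psi\cdot\im(\bar w\nabla w)\,dx={}&Q_\Psi(w)+\int\partial_t\nabla\Psi\cdot\im(\bar w\nabla w)\,dx\\
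&+\re\int\bar e\,\Gamma_\Psi w\,dx.
\end{split}
\end{equation}
One weight will be used twice. Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Given $R\ge1$ and a Lipschitz function $\zeta(t)$, let
\begin{equation}\label{Slab}
\chi_R=\chi\Big(\frac{x_1-\zeta(t)}R\Big),\qquad a=\int_{-\infty}^{x_1}\chi_R^2,\qquad\nabla\Psi=(a,0,\dots,0).
\end{equation}
Then $|a|\lesssim R$, $\partial_ta=-\dot\zeta\chi_R^2$, and
\begin{equation}\label{QSlab}
Q_\Psi(w)=\int\chi_R^2\Big(4|\nabla\partial_1w|^2+\frac{p-1}{p+1}|w|^{p+1}\Big)dx+O\big(R^{-2}\|w\|_{H^1}^2\big).
\end{equation}

\section{The fourth-order Schr\"odinger equation in low dimensions}\label{SecNLS}

In this section $1\le n\le4$, so that $p\ge3$ and $F\in C^3$. To prove Theorem \ref{NLSThm}, we must exclude the solution in Proposition \ref{PS}(iii). Suppose that it exists. Implicit constants may depend on $\KK$.

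Let $r=2n/(n-1)$, with $r=\infty$ if $n=1$, so that $(4,r)$ is admissible. We use the norms
\begin{align*}
\|v\|_{Z_K(J)}&=\sup\big\{K^{2/q}\|P_Kv\|_{L^q(J,L^b)}:(q,b)\text{ admissible},\ q\ge3\big\},\\
\|f\|_{Y_K(J)}&=\inf_{f=f_1+f_2}\big(K^{-1/2}\|f_1\|_{L^{4/3}(J,L^{r'})}+K^{n/2}\|f_2\|_{L^1(J,L^1)}\big).
\end{align*}
The Strichartz estimates given by \eqref{Disp} and Bernstein's inequality show that solutions of \eqref{NLS} satisfy
\begin{equation}\label{StrS}
\|v\|_{Z_K(J)}\lesssim\inf_{t\in J}\|P_Kv(t)\|_2+\min\big(\|P_KF(v)\|_{S'(J)},\|P_KF(v)\|_{Y_K(J)}\big).
\end{equation}
Bernstein's inequality also gives
\begin{equation}\label{Bern}
\|P_Kv\|_{L^q(J,L^b)}\lesssim K^{\frac n2-\frac nb-\frac4q}\|v\|_{Z_K(J)}\quad\text{if }q\ge3\text{ and }\frac2q+\frac nb\le\frac n2.
\end{equation}

By compactness, there is $\tau>0$ such that the solution $\Phi(t)\phi$ with datum $\phi\in\KK$ exists on $[0,\tau]$. These solutions form a compact subset of $C([0,\tau],L^2)\cap S([0,\tau])$. We call \emph{chain} a solution $v$ defined on a union of intervals $J_k=[t_k,t_{k+1}]$, $k\ge0$, such that
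$$t_0=0,\qquad t_{k+1}=t_k+\tau N_k^{-4},\qquad v(t_k)=g_{N_k,y_k}\phi_k,\qquad\phi_k\in\KK.$$
On $J_k$, a chain is a rescaled copy of $\Phi(\cdot)\phi_k$. Hence there are $c_0,R_0>0$ and a bounded nonincreasing function $\varepsilon$ on $(0,\infty)$, tending to $0$ at infinity, such that every chain satisfies
\begin{gather}
N_{k+1}\simeq N_k,\qquad|y_{k+1}-y_k|\lesssim N_k^{-1},\label{C1}\\
\int_{J_k}\int_{|x-y_k|\le R_0/N_k}|v|^{p+1}dxdt\ge c_0,\qquad\sup_{t\in J_k}\|v(t)\|_{L^2(|x-y_k|\ge R)}\le\varepsilon(RN_k),\label{C2}\\
\|v\|_{Z_K(J_k)}\le\varepsilon(K/N_k).\label{C3}
\end{gather}
Indeed, \eqref{C1} holds because $\Phi(\tau)\phi_k=g_{N_k,y_k}^{-1}g_{N_{k+1},y_{k+1}}\phi_{k+1}$, while $g_{N,y}$ tends weakly to $0$ as $|\log N|+|y|\to\infty$. The bounds \eqref{C2} are direct consequences of compactness. The bound \eqref{C3} follows from \eqref{StrS}, since the functions $F(\Phi(\cdot)\phi)$ form a compact subset of $S'([0,\tau])$. From now on, $y(t)$ is the piecewise affine function with $y(t_k)=y_k$, so that $|\dot y|\lesssim N_k^3$ on $J_k$.

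\emph{Until the end of the proof of Proposition \ref{Finite}, $v$ is the chain with $N_k\le1$ given by Proposition \ref{PS}(iii).}

\medskip

We first show that the frequency $K$ evolves almost linearly as long as the sum of the $N_k$ is much smaller than $K$. The next lemma allows each lower frequency $M$ to be controlled only on about $K/M$ separate intervals. The gain of derivatives in the Strichartz estimates pays for this loss. We set $\gamma=1/18$.

\begin{lemma}\label{Nonlin}
Let $J$ be a compact interval, $K$ a dyadic number and $(\beta_M)$ a bounded family. Suppose that, for each dyadic $M$, $J$ is the union of at most $3\max(1,K/M)$ intervals on each of which $\|v\|_{Z_M}\le\beta_M$. Set
$$A=\sum_M\min\Big(\frac MK,\frac KM\Big)^\gamma\beta_M,\qquad B=\sum_M\min\Big(\Big(\frac MK\Big)^{9/4},\Big(\frac KM\Big)^\gamma\Big)\beta_M\le A.$$
Then
\begin{equation}\label{Rec}
\|v\|_{Z_K(J)}\lesssim\inf_{t\in J}\|P_Kv(t)\|_2+A^{p-1}B.
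\end{equation}
Moreover, $w=P_{\le K}v$ and $e=P_{\le K}F(v)-F(w)$ satisfy, on $J$,
\begin{equation}\label{Err}
K^{-1/2}\|\nabla w\|_{L^4L^r}+K^{-1}\|\nabla w\|_{L^\infty L^2}\lesssim A,\qquad\|e\|_{Y_K}\lesssim A^p.
\end{equation}
\end{lemma}

\begin{proof}
Summing \eqref{Bern} over the subintervals gives
$$\|P_Mv\|_{L^q(J,L^b)}\lesssim\max(1,K/M)^{1/q}M^{\frac n2-\frac nb-\frac4q}\beta_M.$$
Since $n\le4$, this applies to $(q,b)=(\infty,2)$, $(4,r)$, $(16/n,8)$ and $(p,p)$. The exponent $\frac n2-\frac nb-\frac4q$ is then $0$, $-\frac12$, $\frac n8$ and $-\frac n{2p}$ respectively. We sum over $M$, using $\gamma\le\min(\frac n{16},\frac n{2p})$. This gives the first bound in \eqref{Err}, and
\begin{align*}
\|w\|_{L^{16/n}L^8}&\lesssim K^{n/8}A,&\|\nabla^3w\|_{L^4L^r}&\lesssim K^{5/2}B,\\
\|v-w\|_{L^4L^r}&\lesssim K^{-1/2}B,&\|v-w\|_{L^pL^p}&\lesssim K^{-n/(2p)}B.
\end{align*}
In particular $\||w|^{p-1}\|_{L^2L^n}\lesssim KA^{p-1}$. Now $|F(v)-F(w)|\lesssim|w|^{p-1}|v-w|+|v-w|^p$ and $1/r'=1/n+1/r$. By H\"older's inequality,
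\begin{equation}\label{N1}
\|F(v)-F(w)\|_{Y_K}\lesssim A^{p-1}B+B^p\lesssim A^{p-1}B.
\end{equation}
Next,
$$|\nabla^3F(w)|\lesssim|w|^{p-1}|\nabla^3w|+|w|^{p-2}|\nabla w||\nabla^2w|+|w|^{p-3}|\nabla w|^3.$$
The Gagliardo-Nirenberg inequalities $\|\nabla^jw\|_{b_j}\lesssim\|w\|_8^{1-j/3}\|\nabla^3w\|_r^{j/3}$, where $\frac1{b_j}=\frac{3-j}{24}+\frac j{3r}$, give $\|\nabla^3F(w)\|_{r'}\lesssim\|w\|_8^{p-1}\|\nabla^3w\|_r$. Therefore
\begin{equation}\label{N2}
\|P_{>K/4}F(w)\|_{Y_K}\lesssim K^{-7/2}\|\nabla^3F(w)\|_{L^{4/3}L^{r'}}\lesssim A^{p-1}B.
\end{equation}
Since $P_K=P_KP_{>K/4}$, the bounds \eqref{StrS}, \eqref{N1} and \eqref{N2} imply \eqref{Rec}. The last two also bound $e=P_{\le K}(F(v)-F(w))-P_{>K}F(w)$.
\end{proof}

A \emph{block} is a finite union $J$ of consecutive intervals $J_k$. We write $\kappa(J)=\sum_{J_k\subset J}N_k$.

\begin{proposition}\label{LTS}
For every $\eta\in(0,1)$ there are $L\ge1$ and numbers $A_K\le\eta$, with $A_K\to0$ as $K\to\infty$, which have the following property. If $J$ is a block with $\kappa(J)\le K/L$, then the hypothesis of Lemma \ref{Nonlin} holds with $A\le A_K$, and with $\beta_M\lesssim1$ uniformly in $\eta$.
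\end{proposition}

\begin{proof}
Let $X(K)$ be the supremum of $\|v\|_{Z_K(J)}$ over the blocks with $\kappa(J)\le K/L$, or $0$ if there are none. Take such a block and $M<K$. Starting from the left, cut $J$ into maximal blocks which either satisfy $\kappa\le M/L$ or consist of a single $J_k$. Two consecutive pieces have total $\kappa$ larger than $M/L$, so there are at most $3K/M$ pieces. For $M\ge K$ no cut is needed. Since $N_k\le\min(1,K/L)$ on $J$, \eqref{C3} shows that we may take
\begin{equation}\label{Beta}
\beta_M=X(M)+\min\big(\varepsilon(M),\varepsilon(LM/K)\big),
\end{equation}
once we know that $X$ is bounded.

Let $X_j$ be the supremum of $\|v\|_{Z_K(J)}$ over all $K$ and all blocks of at most $j$ intervals with $\kappa(J)\le K/L$. Let $\theta=\sum_M\min(M,1/M)^\gamma\varepsilon(LM)$. Then $\varepsilon(L)\le\theta$, and $\theta\to0$ as $L\to\infty$. By \eqref{C3} and the triangle inequality, $X_1\le\theta$ and $X_{j+1}\le X_j+\theta$. The cutting above and \eqref{Rec} give
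$$X_j\le C\theta+C(X_j+\theta)^p,$$
with $C\ge1$ independent of $j$ and $L$. For large $L$, induction yields $X_j\le2C\theta$ for all $j$. Hence $X(K)\le2C\theta$ for all $K$.

Let $A_K$ be the value of $A$ for the family \eqref{Beta}. Then $A_K\lesssim\theta$, so $A_K\le\eta$ for large $L$. Set $X^*=\limsup_{K\to\infty}X(K)$. By Fatou's lemma, $\limsup_{K\to\infty}A_K\lesssim X^*$. By \eqref{Rec}, $X(K)\lesssim\varepsilon(K)+A_K^p$. Thus $X^*\lesssim(X^*)^p$ and $X^*\le2C\theta$, which forces $X^*=0$ for large $L$.
\end{proof}

\begin{corollary}\label{NoCascade}
We have $\sum_kN_k=\infty$.
\end{corollary}

\begin{proof}
Suppose that the sum is finite, and apply Proposition \ref{LTS} with a small $\eta$. Fix $j$, and set $K_0=L\sum_{k\ge j}N_k$ and $b_K=\|v\|_{Z_K([t_j,\infty))}$. The proposition shows that $b_K\lesssim1$ for $K\ge K_0$.

For such $K$, apply \eqref{Rec} on $[t_j,t_k]$, with $\beta_M$ replaced by $\min(\beta_M,b_M)$, and let $k\to\infty$. Since $\|P_Kv(t_k)\|_2\le\varepsilon(K/N_k)\to0$, we obtain
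$$b_K\lesssim\eta^{p-1}\bigg(\Big(\frac{K_0}K\Big)^{9/4}+\sum_{M\ge K_0}\min\Big(\Big(\frac MK\Big)^{9/4},\Big(\frac KM\Big)^\gamma\Big)b_M\bigg).$$
For $\Theta\ge1$, the weights $\pi_K=\min((K/K_0)^{17/8},\Theta)$ satisfy $\pi_K\le\max(1,K/M)^{17/8}\pi_M$. So the finite number $b=\sup_{K\ge K_0}\pi_Kb_K$ satisfies $b\lesssim\eta^{p-1}(1+b)$. If $\eta$ is small, we let $\Theta\to\infty$ and find $b_K\lesssim(K_0/K)^{17/8}$.

Consequently $v(t_j)\in H^2$ and $\|\Delta v(t_j)\|_2\lesssim K_0^2$, uniformly in $j$. As $K_0\to0$ when $j\to\infty$, the conserved quantity $\mathcal H(v)$ vanishes. This contradicts $v\ne0$.
\end{proof}

We come to the main step.

\begin{proposition}\label{Finite}
There exists a chain which is bounded in $H^2$ and whose parameters satisfy $\sup_kN_k<\infty$ and $\sup_{k\ge1}t_k/k<\infty$.
\end{proposition}

\begin{proof}
Fix $L$ as in Proposition \ref{LTS} with $\eta=1/2$. Let $\ell\ge2$ be an even integer and let $R=\ell^{3/4}$. Let $k_*\ge\ell$ be an integer, to be chosen large in terms of $\ell$. Implicit constants do not depend on $\ell$ or $k_*$.

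\medskip

\emph{Step 1: a slowly varying scale.} A \emph{window} is a set of $\ell$ consecutive integers in $[0,k_*]$. For $0\le k\le k_*$ we define
$$\nu_k=\max_{\text{windows }W\ni k}\ \min_{j\in W}N_j,$$
and we put $\nu_{k_*+1}=\nu_{k_*}$. Sums over $k$ in Steps 1 and 2 run from $0$ to $k_*$. By \eqref{C1}, $C^{-\ell}N_k\le\nu_k\le N_k$. We claim that
\begin{equation}\label{Nu}
\nu_k\ne\nu_{k+1}\ \Longrightarrow\ \nu_k\simeq\nu_{k+1}\simeq N_k,\qquad\quad\sum_k|\nu_{k+1}-\nu_k|\le\frac2\ell\sum_k\nu_k.
\end{equation}
If $\nu_{k+1}<\nu_k$, an optimal window for $k$ must end at $k$. Shifting it by one gives $\nu_{k+1}\ge\min(\nu_k,N_{k+1})$, and hence $N_{k+1}=\nu_{k+1}<\nu_k\le N_k$. The case $\nu_{k+1}>\nu_k$ is symmetric. For the second claim, note that each level set $\{k\le k_*:\nu_k>s\}$ is a union of windows. So each of its maximal runs of consecutive integers has at least $\ell$ elements, and causes at most two jumps of the indicator function of the set. Integration in $s$ proves \eqref{Nu}.

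\medskip

\emph{Step 2: the Morawetz inequality.} Let $J=[0,t_{k_*+1}]$, and let $K$ be the least dyadic number with $K\ge L\kappa(J)$. By Corollary \ref{NoCascade}, $K\to\infty$ as $k_*\to\infty$, and we assume $K\ge\ell$. Let $w$ and $e$ be as in Lemma \ref{Nonlin}. Let $\mu$ be the piecewise affine function with $\mu(t_k)=\nu_k/R$, and set
$$z=\mu(t)(x-y(t)),\qquad\Psi=\mu^{-1}\langle z\rangle,\qquad\sigma=|\dot y|+\mu^{-2}|\dot\mu|.$$
Then $\nabla\Psi=z/\langle z\rangle$, and
$$\nabla^2\Psi\ge\mu\langle z\rangle^{-3}\,\mathrm{Id},\qquad|\nabla^j\Psi|\lesssim_j\mu^{j-1}\langle z\rangle^{1-j},\qquad|\partial_t\nabla\Psi|\lesssim\mu\sigma\langle z\rangle^{-1}.$$
By \eqref{C1} and the first part of \eqref{Nu}, we have on $J_k$
\begin{equation}\label{Sigma}
\mu\simeq\frac{\nu_k}R,\qquad\mu^4+\sigma^{4/3}\lesssim N_k^4\Big(1+\ell\,\frac{|\nu_{k+1}-\nu_k|}{\nu_k}\Big).
\end{equation}
Define
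$$\MM=\int\nabla\Psi\cdot\im(\bar w\nabla w)\,dx,\quad D=\int\frac{|\nabla^2w|^2}{\langle z\rangle^3}\,dx,\quad G=\int\frac{|\nabla w|^2}{\langle z\rangle^{3/2}}\,dx.$$
Integration by parts and the bound $\|w\|_2\lesssim1$ give $G\lesssim D^{1/2}+\mu^2$. We apply \eqref{Mor}, drop the nonnegative term containing $|w|^{p+1}$, and use Young's inequality:
\begin{align*}
\dot\MM+\int|e||\Gamma_\Psi w|\,dx&\ge4\mu D-C\mu\big(\mu^2G+\mu^4+\sigma G^{1/2}\big)\\
&\ge\mu D-C'\mu\big(\mu^4+\sigma^{4/3}\big).
\end{align*}
Let $d_k=\int_{J_k}D\,dt$. Integrating over $J$ and using \eqref{Sigma} and \eqref{Nu}, we get
\begin{equation}\label{Mor2}
\sum_k\nu_kd_k\lesssim\sum_k\nu_k+R\Big(\sup_J|\MM|+\int_J\int|e||\Gamma_\Psi w|\,dxdt\Big).
\end{equation}

By \eqref{Err}, $|\MM|\lesssim KA_K$. For the last term we use $|\Gamma_\Psi w|\lesssim|\nabla w|+\mu|w|$. Bernstein's inequality and \eqref{C3} give
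$$\|P_Mv\|_{L^4(J_k,L^r)}\lesssim\min\big(M^{1/2}N_k^{-1},M^{-1/2}\big).$$
So $\|w\|_{L^4(J_k,L^r)}\lesssim N_k^{-1/2}$, and $\|\mu w\|_{L^4(J,L^r)}^4\lesssim\sum_kN_k^2\le K$. With \eqref{Err} and Bernstein's inequality, this yields
$$K^{1/2}\|\Gamma_\Psi w\|_{L^4(J,L^r)}+K^{-n/2}\|\Gamma_\Psi w\|_{L^\infty(J,L^\infty)}\lesssim K.$$
The last integral in \eqref{Mor2} is therefore $O(K\|e\|_{Y_K})=O(KA_K^p)$. Now $K\le2LC^\ell\sum_k\nu_k$, and $A_K\to0$ as $k_*\to\infty$. Hence we can choose $k_*$ so large that
\begin{equation}\label{Mor3}
\sum_k\nu_kd_k\le C_1\sum_k\nu_k,
\end{equation}
where $C_1$ does not depend on $\ell$.

\medskip

\emph{Step 3: passage to the limit.} Inequality \eqref{Mor3} can be written
$$\int_0^\infty\sum_{k\le k_*,\ \nu_k>s}(d_k-C_1)\,ds\le0.$$
So the average of $d_k$ is at most $C_1$ on some maximal run of a level set. This run has at least $\ell$ elements. It contains an index $j$, with $j+\ell/2-1$ still in the run, such that
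\begin{equation}\label{Good}
d_j+\dots+d_{j+k-1}\le2C_1k\quad\text{for all }1\le k\le\ell/2.
\end{equation}
Otherwise, starting from the left, we could cover more than half of the run by disjoint subruns on which the average exceeds $2C_1$.

Consider the chains $v^\ell(t)=g_{N_j,y_j}^{-1}v(t_j+N_j^{-4}t)$. Their parameters are $N_{j+k}/N_j$, $N_j(y_{j+k}-y_j)$ and $\phi_{j+k}$. By \eqref{C1} and the compactness of $\KK$, these converge for each $k$ along a sequence $\ell\to\infty$, and the limit scales are positive. By continuity of $\Phi$, the limits are the parameters of a chain $\tilde v$, with times $\tilde t_k$ and scales $\tilde N_k$, and $v^\ell(t)\to\tilde v(t)$ in $L^2$ for each $t$.

The numbers $d_k$ are invariant under this rescaling. The function $w$ becomes $P_{\le K/N_j}v^\ell$, which also tends to $\tilde v$ because $K/N_j\ge\ell$. The rescaled weight $\langle z\rangle^{-3}$ tends to $1$ locally uniformly, because $\mu\lesssim N_k/R$ on $J_k$. Lower semicontinuity, Fatou's lemma and \eqref{Good} now give
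$$\int_0^{\tilde t_k}\|\nabla^2\tilde v(t)\|_2^2\,dt\le2C_1k\quad\text{for all }k\ge1.$$
In particular $\tilde v(t)\in H^2$ for some $t$. By Proposition \ref{PS}(i) this holds for all $t$, and $\|\Delta\tilde v(t)\|_2^2\simeq\mathcal H(\tilde v)>0$. Hence $\tilde t_k/k$ is bounded. Finally, $\|\Delta\tilde v(\tilde t_k)\|_2\ge\tilde N_k^2\inf_\KK\|\Delta\phi\|_2$, and the infimum is positive by compactness. So $\tilde N_k$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NLSThm}]
Let $v$ now be the chain of Proposition \ref{Finite}, and let constants depend on $v$. Set
$$\xi_0=\|v\|_2^{-2}\im\int\bar v\,\partial_1v\,dx,$$
which is independent of time. If $n\ge2$, we choose the first axis orthogonal to the momentum, so that $\xi_0=0$. In any dimension, $\xi_0=0$ if $\inf N_k=0$. Indeed, along a sequence with $N_k\to0$, compactness and the $H^2$ bound give $\|\nabla v(t_k)\|_2\to0$.

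Use the weight \eqref{Slab}, with $\zeta$ the first component of $y$, and define
$$\MM=\int a\big(\im(\bar v\partial_1v)-\xi_0|v|^2\big)dx,\qquad\Pi=\int\chi_R^2\big(\im(\bar v\partial_1v)-\xi_0|v|^2\big)dx.$$
Then $|\MM|\lesssim R$, and the choice of $\xi_0$ gives $|\Pi|\lesssim\|(1-\chi_R^2)v\|_2$. When $n=1$,
$$\frac d{dt}\int a|v|^2dx=2\im\int\partial_1^2(a\bar v)\,\partial_1^2v\,dx=4\im\int\chi_R^2\,\partial_1\bar v\,\partial_1^2v\,dx+O(R^{-1}).$$
Identity \eqref{Mor} holds for $v$ with $e=0$, as one sees by applying it to $P_{\le K}v$ and using $F(v)\in C(\R,L^2)$. Let $f$ be the unitary Fourier transform of $\chi_Rv$. By \eqref{QSlab}, in every dimension,
$$\dot\MM\ge4\int\xi_1^3(\xi_1-\xi_0)|f|^2d\xi-\dot\zeta\,\Pi+\frac{p-1}{p+1}\int\chi_R^2|v|^{p+1}dx-\frac CR.$$
We have $\xi_1^3(\xi_1-\xi_0)\ge\xi_0^3(\xi_1-\xi_0)$ and $\int(\xi_1-\xi_0)|f|^2d\xi=\Pi$. Hence, on $J_k$,
\begin{equation}\label{Vir}
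\dot\MM\ge\frac{p-1}{p+1}\int\chi_R^2|v|^{p+1}dx-C\big(|\xi_0|^3+N_k^3\big)|\Pi|-\frac CR.
\end{equation}

Let $\delta>0$ be small, and smaller than $\inf N_k$ if this infimum is positive. If $N_k<\delta$, then $\xi_0=0$ and the second term on the right of \eqref{Vir} is $O(\delta^3)$. By \eqref{C1} and \eqref{C2}, we can fix $R\ge\delta^{-3}$ so large that, whenever $N_k\ge\delta$,
$$\sup_{J_k}|\Pi|\le\delta^3\qquad\text{and}\qquad\int_{J_k}\int\chi_R^2|v|^{p+1}dxdt\ge c_0.$$
At most $\delta^4t_k/\tau$ indices $j<k$ satisfy $N_j<\delta$. Integrating \eqref{Vir} over $[0,t_k]$, we find
$$CR\ge\frac{p-1}{p+1}\,c_0\Big(k-\frac{\delta^4t_k}\tau\Big)-C\delta^3t_k,$$
with $C$ independent of $\delta$. Since $t_k\lesssim k$, this is false for small $\delta$ and large $k$. Thus the solution in Proposition \ref{PS}(iii) does not exist. The $S$-norm of solutions is therefore bounded in terms of the mass, and the theorem follows from the local theory.
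\end{proof}

\section{Large scale profiles and compactness}\label{SecComp}

We return to \eqref{Beam}. In this section $n\ge1$ is arbitrary. Let
$$\Lambda(E)=\sup\{\|U\|_{S(\R)}:E(u)\le E\},\qquad E_{max}=\sup\{E:\Lambda(E)<\infty\}.$$
By Lemma \ref{Pert}(i), $\Lambda(E)\lesssim\sqrt E$ for small $E$. In view of Lemma \ref{Pert}(ii), Theorem \ref{MainThm} follows if $E_{max}=\infty$.

A \emph{frame} is a sequence $(h_k,t_k,x_k)$ in $[1,\infty)\times\R\times\R^n$ such that either $h_k\equiv1$ or $h_k\to\infty$, and such that $s_k=-t_k/h_k^4$ has a limit $s_*\in[-\infty,\infty]$. If $h_k\equiv1$ and $s_*$ is finite, we require $t_k\equiv0$. To a frame we attach the unitary operators $G_k=e^{it_k\omega}g_{1/h_k,x_k}$ of $L^2$, and the isometries of $S$
$$\TT_kV(t,x)=e^{-i(t-t_k)}h_k^{-n/2}V\Big(\frac{t-t_k}{h_k^4},\frac{x-x_k}{h_k}\Big).$$
Two frames are \emph{orthogonal} if
$$\Big|\log\frac{h_k}{h_k'}\Big|+\frac{|t_k-t_k'|}{h_k^4}+\frac{|x_k-x_k'|}{h_k}\to\infty.$$
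We have
$$G_k^{-1}G_k'=e^{i(t_k'-t_k)}\,e^{ih_k^{-4}(t_k'-t_k)\omega_{h_k}}\,g_{h_k/h_k',\,(x_k'-x_k)/h_k}.$$
If the frames are not orthogonal, a subsequence of these operators converges strongly to a unitary operator. If they are orthogonal, the operators tend weakly to $0$. To see this, test on functions with Fourier transform in $C_c^\infty(\R^n\setminus\{0\})$. Use the Fourier supports if the scales separate, then \eqref{Disp} if the times separate, and the Riemann-Lebesgue lemma otherwise.

The following decomposition is of the type introduced by Bahouri and G\'erard \cite{BahGer}.

\begin{lemma}\label{Profile}
Let $(\psi_k)$ be bounded in $L^2$. Along a subsequence, there is an at most countable family of nonzero $\phi^\alpha\in L^2$, with pairwise orthogonal frames, such that $(G_k^\alpha)^{-1}\psi_k\rightharpoonup\phi^\alpha$, and such that the remainders $R_k^A=\psi_k-\sum_{\alpha\le A}G_k^\alpha\phi^\alpha$ satisfy
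$$\|\psi_k\|_2^2=\sum_{\alpha\le A}\|\phi^\alpha\|_2^2+\|R_k^A\|_2^2+o(1),\qquad\lim_{A\to\infty}\limsup_{k\to\infty}\|\LL R_k^A\|_S=0.$$
\end{lemma}

\begin{proof}
For $\psi\in L^2$, let $\rho=2(n+2)/n$ and
$$\beta(\psi)=\sup_KK^{-n/2}\|P_K\LL\psi\|_{L^\infty_{t,x}},\qquad H=\sup_KK^{2/\rho}|P_K\LL\psi|.$$
By \eqref{StrK}, $\|H\|_{L^\rho_{t,x}}^\rho\lesssim\sum_K\|P_K\psi\|_2^\rho\lesssim\|\psi\|_2^\rho$. Pointwise,
$$|\LL\psi|\le\sum_K\min\big(\beta K^{n/2},HK^{-2/\rho}\big)\lesssim\beta^{\frac2{n+4}}H^{\frac{n+2}{n+4}}.$$
Hence
\begin{equation}\label{Refined}
\|\LL\psi\|_S\lesssim\beta(\psi)^{\frac2{n+4}}\|\psi\|_2^{\frac{n+2}{n+4}}.
\end{equation}
Moreover $K^{-n/2}P_K\LL\psi(t,x)=\langle g_{K,x}^{-1}e^{-it\omega}\psi,\theta_K\rangle$, where $\hat\theta_K$ is a fixed multiple of $(\varphi(\xi)-\varphi(2\xi))/\omega(K\xi)$. We have $\|\theta_K\|_2\lesssim\langle K\rangle^{-2}$, and $\theta_K$ converges in $L^2$ as $K\to0$.

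Suppose that $\beta(\psi_k)\to\beta_0>0$, and choose $(K_k,t_k,x_k)$ realizing at least half of the supremum. Then $K_k$ is bounded above, so along a subsequence it is constant or tends to $0$. In the first case take $h_k=1$, and in the second $h_k=1/K_k$. Fixed dilations and convergent time translations can be absorbed in the weak limit. We thus obtain a frame with $G_k^{-1}\psi_k\rightharpoonup\phi$ and $\|\phi\|_2\gtrsim\beta_0$.

Apply this successively to $R_k^0=\psi_k,R_k^1,\dots$, with $\beta_0=\limsup_k\beta(R_k^A)$. Stop if this number vanishes, and otherwise take a diagonal subsequence. The norms decouple by weak convergence. By induction, $(G_k^\alpha)^{-1}R_k^A\rightharpoonup0$ for $\alpha\le A$. So the next frame is orthogonal to the previous ones, since otherwise $\phi^{A+1}=0$. Finally $\limsup_k\beta(R_k^A)\lesssim\|\phi^{A+1}\|_2\to0$, and we conclude by \eqref{Refined}.
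\end{proof}

For a frame and $\phi\in L^2$, Bernstein's inequality, \eqref{Disp} and density show that
\begin{equation}\label{LimE}
\lim_kE(G_k\phi)=\begin{cases}E(\phi)&\text{if }h_k\equiv1\text{ and }t_k\equiv0,\\ \frac12\|\phi\|_2^2&\text{otherwise.}\end{cases}
\end{equation}
We now construct the nonlinear profiles. This is where Theorem \ref{NLSThm} enters. The expansion of the nonlinearity in a Fourier series is also used in \cite{CheGuoMas}.

\begin{proposition}\label{NLProfile}
Let a frame and $\phi\in L^2$ be given. Suppose that $h_k\to\infty$ or that $\lim_kE(G_k\phi)<E_{max}$. Then there is $V\in S(\R)$ such that
\begin{equation}\label{Approx}
\big\|\TT_kV-\LL G_k\phi-\DD_0F(\re\TT_kV)\big\|_S\to0.
\end{equation}
Moreover $\|V\|_S\lesssim\|\phi\|_2$ if $\|\phi\|_2$ is small.
\end{proposition}

\begin{proof}
Suppose that $h_k\equiv1$. Let $U$ solve $U=\LL\phi+\DD_{s_*}F(\re U)$, using Lemma \ref{Pert}(iii) if $s_*$ is infinite. Its energy is given by \eqref{LimE}, so $U\in S(\R)$. Take $V=e^{it}U$. By \eqref{StrB}, the norm in \eqref{Approx} is controlled by the $S'$-norm of $F(\re U)$ between $s_k$ and $s_*$, which tends to $0$.

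Suppose now that $h_k\to\infty$. Write $F(\cos\theta)=\sum_{j\in\mathbb Z}c_je^{ij\theta}$. This function is $C^1$, so $\sum|c_j|<\infty$. Also $c_1=\frac1{2\pi}\int_0^{2\pi}|\cos\theta|^{p+1}d\theta>0$. Let $m_k$ be the multiplier with symbol $1/\omega(\xi/h_k)$, and set
$$\LL^k\phi(s)=m_ke^{-is\omega_{h_k}}\phi,\qquad\DD^kf(s)=-i\int_{s_k}^sm_ke^{-i(s-s')\omega_{h_k}}f(s')\,ds'.$$
Define $\LL^\infty$ and $\DD^\infty$ in the same way, with $(1,\frac12\Delta^2,s_*)$ in place of $(m_k,\omega_{h_k},s_k)$.

The equation $i\partial_sV=\frac12\Delta^2V+c_1F(V)$ is a rescaling of \eqref{NLS}. We solve
\begin{equation}\label{LimEq}
V=\LL^\infty\phi+c_1\DD^\infty F(V)
\end{equation}
by contraction near $s_*$. We extend $V$ to a solution in $S(\R)$ by Theorem \ref{NLSThm} if $n\le4$, and by Proposition \ref{PS}(ii) if $n\ge5$. In both cases of the present proposition, the bound for small $\phi$ follows from the small data theory.

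A change of variables gives
$$\LL G_k=\TT_k\LL^k,\qquad\DD_0\,h_k^{-4}\TT_k=\TT_k\DD^k,$$
and $h_k^{-4}\TT_k$ is an isometry of $S'$. So $\LL^k:L^2\to S$ and $\DD^k:S'\to S$ are bounded uniformly in $k$, by \eqref{StrB}. The limit operators are bounded by the Strichartz estimates for $e^{-it\Delta^2}$. Write $V=|V|e^{i\vartheta}$ and $f_j=|V|^pe^{ij\vartheta}$, so that $f_1=F(V)$ and $\|f_j\|_{S'}=\|V\|_S^p$. Then
$$F(\re\TT_kV)=h_k^{-4}\TT_k\sum_jc_je^{i(1-j)h_k^4s}f_j.$$
By \eqref{LimEq} and the summability of $c_j$, it remains to prove that, for $\phi\in L^2$, $f\in S'$ and $j\ne0$,
\begin{equation}\label{Conv}
\LL^k\phi\to\LL^\infty\phi,\qquad\DD^kf\to\DD^\infty f,\qquad\DD^k(e^{ijh_k^4s}f)\to0\qquad\text{in }S.
\end{equation}

By density, we may assume that $\hat\phi\in C_c^\infty(\R^n\setminus\{0\})$ and that the spatial Fourier transform of $f$ lies in $C_c^\infty(\R\times(\R^n\setminus\{0\}))$. For fixed $s$, the first two limits hold in $L^2(\R^n)$ because the symbols converge locally uniformly. The third expression is $O(h_k^{-4})$ in $L^2(\R^n)$, by an integration by parts in $s'$. By Bernstein's inequality, all three limits also hold in $L^{p+1}(\R^n)$. Finally, \eqref{Disp}, rescaled and interpolated with the $L^2$ bound, shows that the $L^{p+1}(\R^n)$-norms of all these functions are $O(\langle s\rangle^{-4/(p+1)})$, uniformly in $k$. Dominated convergence gives \eqref{Conv}.
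\end{proof}

\begin{proposition}\label{PalaisSmale}
Suppose that $E_{max}<\infty$. Let $u_k$ be strong solutions with $E(u_k)\to E_{max}$ and $\|U_k\|_{S(\R_\pm)}\to\infty$ for both signs. Then, up to translations in space, a subsequence of $\psi_k(0)$ converges in $L^2$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Profile} to $\psi_k(0)$, and let $E^\alpha=\lim_kE(G_k^\alpha\phi^\alpha)>0$. Consider the frames with $h_k^\alpha\equiv1$ and $t_k^\alpha\equiv0$. Their centers move apart, and $u_k(0,\cdot+x_k^\alpha)\rightharpoonup\re\omega^{-1}\phi^\alpha$. We use the lower semicontinuity of the $L^{p+1}$-norm on large disjoint balls around these centers. With \eqref{LimE}, this gives
\begin{equation}\label{Dec}
\sum_{\alpha\le A}E^\alpha+\frac12\limsup_k\|R_k^A\|_2^2\le E_{max}\quad\text{for all }A.
\end{equation}

Suppose that Proposition \ref{NLProfile} applies to every profile, and let $W_k^A=\sum_{\alpha\le A}\TT_k^\alpha V^\alpha$. Since $\sum\|\phi^\alpha\|_2^2<\infty$, we have $\sum\|V^\alpha\|_S^{p+1}<\infty$. Approximate each $V^\alpha$ by bounded functions with compact support. Orthogonality then shows that $|\TT_k^\alpha V^\alpha||\TT_k^\beta V^\beta|^{p-1}\to0$ in $S'$ for $\alpha\ne\beta$. Hence
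\begin{gather*}
\limsup_k\|W_k^A\|_S^{p+1}\le\sum_\alpha\|V^\alpha\|_S^{p+1},\\
F(\re W_k^A)-\sum_{\alpha\le A}F(\re\TT_k^\alpha V^\alpha)\to0\quad\text{in }S'.
\end{gather*}
By \eqref{Approx} and \eqref{StrB},
$$\big\|W_k^A-\LL\psi_k(0)-\DD_0F(\re W_k^A)\big\|_S\le\|\LL R_k^A\|_S+o(1).$$
We take $A$ large and then $k$ large. Lemma \ref{Pert}(i) shows that $\|U_k\|_S$ stays bounded, a contradiction.

Thus some profile has $h_k\equiv1$ and $E^\alpha\ge E_{max}$. By \eqref{Dec} it is the only one, and $\psi_k(0)=G_k\phi+o(1)$ in $L^2$. If $s_*=\pm\infty$, then $\|\LL\psi_k(0)\|_{S(\R_\pm)}\to0$, and Lemma \ref{Pert}(i) contradicts the hypothesis. So $t_k\equiv0$, which is the claim.
\end{proof}

\begin{corollary}\label{Critical}
If $E_{max}<\infty$, there are a strong solution $u$ of energy $E_{max}$ and a Lipschitz function $y:\R\to\R^n$ such that $\{\psi(t,\cdot+y(t)):t\in\R\}$ is precompact in $L^2$.
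\end{corollary}

\begin{proof}
The definition of $E_{max}$ and time translations provide a sequence as in Proposition \ref{PalaisSmale}. Let $u$ be the solution with the limiting datum. Then $E(u)=E_{max}$, and $\|U\|_{S(\R_\pm)}=\infty$ by Lemma \ref{Pert}(i). So the proposition applies to every sequence $u(t_k+\cdot)$: along a subsequence, $\psi(t_k,\cdot+x_k)$ has a nonzero limit for suitable $x_k$.

Choose $y(t)$ such that $\|\psi(t)\|_{L^2(B(y(t),1))}\ge\frac12\sup_x\|\psi(t)\|_{L^2(B(x,1))}$. Then $y(t_k)-x_k$ is bounded, which gives the precompactness. By continuity of the flow, $\{\psi(t+s,\cdot+y(t)):t\in\R,\ |s|\le1\}$ is precompact too. Both sets stay away from $0$, so $|y(t+s)-y(t)|\lesssim_u1$ for $|s|\le1$. We may therefore replace $y$ by its affine interpolation between integer times.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{SecProof}

The critical solution lives at a fixed scale, so the Virial argument of \cite{Pau2} applies to it. We include the proof, since the exponent is not covered there.

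\begin{proposition}\label{Rigid}
If $n\ge2$, then $E_{max}=\infty$.
\end{proposition}

\begin{proof}
Otherwise, let $u$ and $y$ be given by Corollary \ref{Critical}. There is $c>0$ such that
\begin{equation}\label{Lower}
\int_t^{t+1}\|u(s)\|_{p+1}^{p+1}\,ds\ge c\quad\text{for all }t.
\end{equation}
If not, compactness and the continuity of the flow would give a solution of energy $E_{max}>0$ that vanishes on a time interval.

Since $n\ge2$, we can choose the axes so that $\int u_t\partial_1u\,dx=0$. Take the weight \eqref{Slab}, with $\zeta$ the first component of $y$, and let
$$\mathcal A(t)=-\int u_t\,\Gamma_\Psi u\,dx.$$
Then $|\mathcal A|\lesssim_uR$. By \eqref{Beam}, \eqref{Comm} and the skew-symmetry of $\Gamma_\Psi$,
$$\dot{\mathcal A}=Q_\Psi(u)+\dot\zeta\int u_t\big(2\chi_R^2\partial_1u+u\,\partial_1\chi_R^2\big)dx.$$
To justify this, we compute with $P_{\le K}u$ and let $K\to\infty$. On bounded intervals, the error $P_{\le K}F(u)-F(P_{\le K}u)$ tends to $0$ in $S'$, while $\Gamma_\Psi P_{\le K}u$ is bounded in $S$ by Lemma \ref{Pert}(ii).

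By precompactness and the choice of axes, the last integral tends to $0$ as $R\to\infty$, uniformly in $t$. So does $\int(1-\chi_R^2)|u|^{p+1}dx$. By \eqref{QSlab}, for large $R$,
$$\dot{\mathcal A}\ge\frac{p-1}{p+1}\Big(\|u(t)\|_{p+1}^{p+1}-\frac c2\Big).$$
With \eqref{Lower}, this shows that $\mathcal A$ is unbounded, a contradiction.
\end{proof}

Thus $\Lambda(E)$ is finite for every $E$, and $\Lambda(E)\lesssim\sqrt E$ near $0$. This proves \eqref{Bound}, and scattering follows from Lemma \ref{Pert}(ii). The proof of Theorem \ref{MainThm} is complete.

\section{Appendix}

We check that \eqref{Bound} does not extend to smaller powers. This concerns only the space-time bound, and makes no claim about the scattering of individual solutions.

\begin{proposition}
Let $n\ge1$ and $1<p<1+8/n$. There are no constants $C,E_0>0$ such that $\|u\|_{L^{p+1}(\R\times\R^n)}\le C\sqrt{E(u)}$ for all strong solutions of \eqref{Beam} with $E(u)\le E_0$.
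\end{proposition}

\begin{proof}
Suppose that the bound holds. Let $u^\epsilon$ be the solution with $\psi(0)=\epsilon\phi$. By conservation of energy, $\|F(u^\epsilon)\|_{H^{-2}}\lesssim_\phi\epsilon^p$. So $u^\epsilon/\epsilon\to\re\LL\phi$ in $L^2$ as $\epsilon\to0$, locally uniformly in time. Fatou's lemma, applied to $\phi$ and to $i\phi$, gives $\|\LL\phi\|_{L^{p+1}_{t,x}}\lesssim\|\phi\|_2$ for all $\phi\in L^2$. On the other hand, for $\phi\ne0$,
$$\|\LL g_{1/h,0}\phi\|_{L^{p+1}_{t,x}}^{p+1}=h^{4-\frac{n(p-1)}2}\big\|\omega(\cdot/h)^{-1}e^{-is\omega_h}\phi\big\|_{L^{p+1}_{s,x}}^{p+1}.$$
As $h\to\infty$, the function on the right tends to $e^{-is\Delta^2/2}\phi$ in $L^2$ for each $s$, so its norm stays away from $0$. The power of $h$ is positive, which is a contradiction.
\end{proof}

\end{document}
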